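\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sN}{\mathfrak N}
\newcommand{\dC}{\mathbb C}
\newcommand{\tA}{\widetilde A}
\newcommand{\op}{^{[\perp]}}

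\begin{document}
\title[Almost solvable extensions]{Almost solvable extensions and the inverse problem for characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a densely defined closed symmetric operator in a separable Hilbert space $H$. By a proper extension of $A$ we mean a closed operator $\tA$ with $A\subset\tA\subset A^*$. Characteristic functions of such operators go back to M.S.~Liv\v sic \cite{Liv} and A.V.~Shtraus \cite{Str}. V.~Derkach and M.~Malamud \cite{DM}, \cite{DM92} expressed them through the Weyl function, and solved the inverse problem, for the following class of extensions.

\begin{definition}
A boundary triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of a Hilbert space $\cH$ and a linear surjection $\{\Gamma_0,\Gamma_1\}:\dom A^*\to\cH\oplus\cH$ such that
\[
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
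\]
Its Weyl function is given by $M(z)\Gamma_0f=\Gamma_1f$, $f\in\ker(A^*-z)$. The triplet is normalized if $M(i)=iI$. A proper extension is almost solvable if, in some triplet, it equals $A_B:=A^*|\ker(\Gamma_1-B\Gamma_0)$ with $B\in[\cH]$. Several extensions are jointly almost solvable if one triplet serves for all of them.
\end{definition}

Let $J=J^*=J^{-1}$ act in a Hilbert space $\cE$, and let $\Im B=KJK^*$ with an injective $K\in[\cE,\cH]$. One of the characteristic functions of $A_B$ is then
\begin{equation}\label{W}
W(z)=I+2iK^*(B^*-M(z))^{-1}KJ,\qquad z\in\rho(A_B^*).
\end{equation}
Those functions \eqref{W} for which also $\ker K^*=\{0\}$ form the class $\Lambda_J^0$. The inverse theorem \cite[Theorem 6.8]{DM} describes this class in terms of
\begin{equation}\label{V}
V(z)=-i(W(z)-I)(W(z)+I)^{-1}J .
\end{equation}
Its conditions are: (a) $V$ extends holomorphically to $\dC_+$ with $\Im V\ge0$; (b) $V(it)/t\to0$ and (c) $t\Im(V(it)e,e)\to\infty$ for $e\ne0$, as $t\to+\infty$; (d) $V(z)$ acts boundedly in the rigging of $\cE$ generated by $\Im V(i)$. At $z=i$ the last condition reads
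\begin{equation}\label{kappa}
\varkappa(W):=\sup_{e\neq0}\frac{|\Re(V(i)e,e)|}{\Im(V(i)e,e)}<\infty .
\end{equation}

This theorem concerns a special choice of boundary operators. The class $\Lambda_J^0$ is not invariant under constant $J$-unitary factors, and \cite[Theorem 6.7]{DM} describes the admissible factors only for a function already in the class. So these results do not decide whether a given function is a characteristic function of an almost solvable extension, nor which extensions are almost solvable. On the second question the best result known to us is a sufficient condition: $\rho(\tA)\cup\sigma_c(\tA)$ meets both half-planes (\cite[Theorem 1]{DM92}; see \cite[Section 3]{MN}). Here we answer both questions completely and find the best constant in (d).

In Section \ref{S2} we treat all proper extensions, with no assumption on the spectrum. For $0\le r<1$ let $N(\tA;z,r)$ be the supremum of the dimensions of linear manifolds in $\dom\tA$ on which $\|(\tA-z)f\|\le r\|(\tA-\bar z)f\|$. We prove that \emph{$\tA$ is almost solvable if and only if, for some $r<1$,}
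\begin{equation}\label{crit}
N(\tA;i,r)=N(\tA^*;-i,r),\qquad N(\tA;-i,r)=N(\tA^*;i,r).
\end{equation}

In Section \ref{S3} we determine when finitely many extensions are jointly almost solvable, so that \eqref{W} holds for all of them with one Weyl function. Apart from \eqref{crit}, the only obstruction is an index attached to pairs. M.~Malamud and H.~Neidhardt \cite[Section 3.2]{MN} gave a sufficient condition which requires compact resolvent differences.

In Section \ref{S4} the formula for $W$ and the inverse theorem are extended to all proper extensions having a regular point. By a real affine change of $A$ we may and do assume there that $i\in\rho(\tA^*)$. The characteristic functions are described by three conditions (S1)--(S3), which involve no normalization.

Section \ref{S5} contains the main result, Theorem \ref{main}. We define a number $\alpha(W)\in[0,1]$ explicitly from the single operator $W(i)$ and show that
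\begin{align*}
&W\text{ is a characteristic function of an almost solvable extension}\\
&\qquad\iff W\text{ satisfies (S1)--(S3) and }\alpha(W)<1\\
&\qquad\iff UW\in\Lambda_J^0\text{ for some constant $J$-unitary }U.
\end{align*}
In this case
\[
\inf_U\varkappa(UW)=\frac{2\alpha(W)}{1-\alpha(W)^2}.
\]
We also prove that (d) can always be achieved by a constant factor exactly when $J$ has a finite-dimensional eigenspace (Theorem \ref{condd}). Two differential operators are considered in Section \ref{S6}.

The following notation is used.
\begin{itemize}
\item $[\cH_1,\cH_2]$ and $[\cH]$ are the spaces of bounded operators. ``Invertible'' means boundedly invertible, and $\gr B$ is the graph of $B$.
\item $B_R=\Re B$, $B_I=\Im B$, and $E_G$ is the spectral measure of $G=G^*$.
\item $\sN_z=\ran(A-\bar z)^\perp$ and $b(z)=(z-i)/(z+i)$.
\item All spaces are separable, and dimensions take the values $0,1,\dots,\infty$. The deficiency indices of $A$ need not be equal unless a triplet is given.
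\end{itemize}

\section{Almost solvable extensions}\label{S2}

\subsection{Subspaces of boundary values}
Put $\cH_\pm=\sN_{\pm i}$, and equip $\cK=\cH_+\oplus\cH_-$ with the form $[\{x,y\},\{x',y'\}]=(x,x')-(y,y')$. Write $f\in\dom A^*$ as $f_A+f_++f_-$ by von Neumann's formula, and set $\pi f=\{f_+,f_-\}$. Then
\begin{gather}
(A^*f,g)-(f,A^*g)=2i[\pi f,\pi g],\notag\\
\|(A^*\pm i)f\|^2=\|Af_A\|^2+\|f_A\|^2+4\|f_\pm\|^2.\label{norms}
\end{gather}
Proper extensions correspond to closed subspaces $\Theta=\pi\dom\tA$, and $\tA^*$ corresponds to $\Theta\op$. Self-adjoint extensions correspond to Lagrangian subspaces $L=L\op$, that is, to graphs of unitary operators $\cH_+\to\cH_-$. Extensions are jointly almost solvable if and only if their subspaces have a common Lagrangian complement \cite[Proposition 2.4]{DM}.

The normalized triplets are exactly
\begin{equation}\label{triplet}
\Gamma_1f=U_+f_++U_-f_-,\qquad \Gamma_0f=-i(U_+f_+-U_-f_-),
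\end{equation}
with unitary $U_\pm:\cH_\pm\to\cH$. An arbitrary triplet with $M(i)=Q+iR$ is normalized by passing to $R^{1/2}\Gamma_0$ and $R^{-1/2}(\Gamma_1-Q\Gamma_0)$. This replaces $B$ by $R^{-1/2}(B-Q)R^{-1/2}$, and it leaves \eqref{W} unchanged if $K$ is replaced by $R^{-1/2}K$.

In the rest of this subsection $\cH_\pm$ may be any Hilbert spaces, and $\Theta$ is a closed subspace of $\cK$. A contraction $C$ is called pure if $\|Cx\|<\|x\|$ for $x\ne0$; then $C^*$ is pure too. The next lemma is a form of the two subspaces theorem \cite{Hal}.

\begin{lemma}\label{structure}
There are decompositions $\cH_+=X_+\oplus X_0\oplus X_-$ and $\cH_-=Y_+\oplus Y_0\oplus Y_-$, pure contractions $C_\pm\in[X_\pm,Y_\pm]$, and a unitary $C_0\in[X_0,Y_0]$ such that
\begin{align*}
\Theta&=\gr C_+\oplus\gr C_0\oplus\{\{C_-^*y,y\}:y\in Y_-\},\\
\Theta\op&=\{\{C_+^*y,y\}:y\in Y_+\}\oplus\gr C_0\oplus\gr C_-.
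\end{align*}
\end{lemma}
\begin{proof}
Write $\Theta=\gr G\oplus(\{0\}\oplus Y)$ with a closed operator $G$. Let $G=u|G|$ be its polar decomposition on $\overline{\dom G}$, and let $E=E_{|G|}$. Put
\[
X_+=\ran E[0,1),\quad X_0=\ran E\{1\},\quad Y_0=uX_0,\quad Y_-=u\ran E(1,\infty)\oplus Y,
\]
and let $X_-$, $Y_+$ be the remaining summands. Take $C_+=G|X_+$ and $C_0=G|X_0$. Let $C_-^*$ be the inverse of the part of $G$ in $\ran E(1,\infty)$, extended by zero to $Y$. This gives the first formula, and the second follows from it.
\end{proof}

For $0\le r<1$ let $n_+(\Theta,r)$ be the supremum of the dimensions of linear manifolds in $\Theta$ on which $\|y\|\le r\|x\|$. Define $n_-(\Theta,r)$ in the same way using $\|x\|\le r\|y\|$. Put $X_\pm^r=\ran E_{|C_\pm|}[0,r]$ and $Y_\pm^r=\ran E_{|C_\pm^*|}[0,r]$.

The form $r^2\|x\|^2-\|y\|^2$ is nonnegative on $\Theta_r:=\gr(C_+|X_+^r)$ and negative on the nonzero vectors of $\Theta\ominus\Theta_r$. Hence $n_+(\Theta,r)=\dim X_+^r$. In the same way
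\[
n_-(\Theta\op,r)=\dim Y_+^r,\quad n_-(\Theta,r)=\dim Y_-^r,\quad n_+(\Theta\op,r)=\dim X_-^r .
\]
By the polar decomposition, $m_\pm(r):=\dim(X_\pm^r\ominus\ker C_\pm)$ equals $\dim(Y_\pm^r\ominus\ker C_\pm^*)$. Thus the condition
\begin{equation}\tag{$E_\pm$}
n_\pm(\Theta,r)=n_\mp(\Theta\op,r)
\end{equation}
means that $\dim X_\pm^r=\dim Y_\pm^r$, or
\begin{equation}\label{count}
\dim\ker C_\pm+m_\pm(r)=\dim\ker C_\pm^*+m_\pm(r).
\end{equation}
In particular, it persists when $r$ increases.

\begin{lemma}\label{compl}
{\rm(i)} If $\Theta$ is complementary to $\gr Z$, where $Z\in[\cH_+,\cH_-]$ and $\|Z\|<r<1$, then $(E_+)$ holds at $r$. Conversely, if $(E_+)$ holds at some $r<1$, then $\Theta$ has a complement $\gr Z$ with $\|Z\|<1$. The same is true for $(E_-)$ with $\cH_+$ and $\cH_-$ interchanged.

{\rm(ii)} If $(E_+)$ and $(E_-)$ hold at $r$, then there are a unitary $U\in[\cH_+,\cH_-]$ and $B\in[\cH_+]$ such that
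\begin{gather}
\Theta=\{\{x,y\}:\ x+U^*y=-iB(x-U^*y)\},\label{ThB}\\
\|B_R\|\le\frac{2r}{1-r^2},\qquad\|B\|\le\frac{1+r}{1-r}.\label{bounds}
\end{gather}
\end{lemma}
\begin{proof}
(i) Complementarity means that $\Phi\{x,y\}=y-Zx$ maps $\Theta$ bijectively onto $\cH_-$. Write $\Phi$ as a block matrix from $\Theta_r\oplus(\Theta\ominus\Theta_r)$ to $Y_+^r\oplus Y'$, where $Y'=\cH_-\ominus Y_+^r$. By Lemma \ref{structure}, $\Theta\ominus\Theta_r=\{\{Dy,y\}:y\in Y'\}$ with $\|D\|\le1/r$. So the lower right block is $I-P_{Y'}ZD$, which is invertible. Its Schur complement is then an isomorphism of $\Theta_r$ onto $Y_+^r$, and $(E_+)$ follows.

Conversely, let $u:X_+^r\to Y_+^r$ be unitary and $r<r'<1$. For $Z=r'u\oplus0$ the matrix $\Phi$ is diagonal, with the invertible entries $C_+|X_+^r-r'u$ and $I$.

(ii) Define $U$ as follows. On $X_\pm^r$ it is any unitary map onto $Y_\pm^r$. On $X_\pm\ominus X_\pm^r$ it is minus the isometric factor in the polar decomposition of $C_\pm$. On $X_0$ it is $-C_0$. Then $c_\pm:=U^*C_\pm$ is the orthogonal sum of an operator $c_\pm'$ of norm at most $r$ and a self-adjoint operator $c_\pm''$ with $-I\le c_\pm''\le0$. Let $\beta(\zeta)=i(1+\zeta)/(1-\zeta)$. Substitution in Lemma \ref{structure} gives \eqref{ThB} with
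\[
B=\beta(c_+)\oplus0\oplus\beta(c_-)^*.
\]
The operators $\beta(c_\pm'')$ are skew-adjoint contractions. By von Neumann's inequality,
\[
\Bigl\|\beta(c_\pm')-i\frac{1+r^2}{1-r^2}\Bigr\|\le\frac{2r}{1-r^2}.
\]
This proves \eqref{bounds}.
\end{proof}

\subsection{The criterion}
Let $\alpha(\tA)$ be the infimum of those $r\in[0,1)$ for which \eqref{crit} holds. If there are none, put $\alpha(\tA)=1$.

\begin{theorem}\label{criterion}
A proper extension $\tA$ is almost solvable if and only if $\alpha:=\alpha(\tA)<1$. In this case, over all representations $\tA=A_B$ in normalized triplets,
\[
\inf\|B_R\|=\frac{2\alpha}{1-\alpha^2},\qquad\text{and, if }\alpha>0,\qquad \inf\|B\|=\frac{1+\alpha}{1-\alpha}.
\]
\end{theorem}
\begin{proof}
By \eqref{norms}, the quantity $r^2\|(\tA\pm i)f\|^2-\|(\tA\mp i)f\|^2$ equals
\[
4(r^2\|f_\pm\|^2-\|f_\mp\|^2)-(1-r^2)(\|Af_A\|^2+\|f_A\|^2).
\]
Hence $N(\tA;\pm i,r)=n_\pm(\Theta,r)$, and likewise for $\tA^*$. So \eqref{crit} consists of $(E_+)$ and $(E_-)$, and $\alpha=\max(\alpha_+,\alpha_-)$, where $\alpha_\pm$ is defined by $(E_\pm)$ alone. If $\alpha<r<1$, then Lemma \ref{compl}(ii) and \eqref{triplet} with $U_+=I$, $U_-=U^*$ give $\tA=A_B$ with the bounds \eqref{bounds}.

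Conversely, let $\tA=A_B$ in the triplet \eqref{triplet}, and let $\lambda\in\rho(B)$. Then $\Theta$ is complementary to
\[
\pi\ker(\Gamma_1-\lambda\Gamma_0)=\{\{x,y\}:(\lambda-i)U_+x=(\lambda+i)U_-y\}.
\]
By Lemma \ref{compl}(i), $\alpha_+\le|b(\lambda)|$ if $\lambda\in\dC_+$, and $\alpha_-\le|b(\bar\lambda)|$ if $\lambda\in\dC_-$. As $B$ is bounded, this gives $\alpha<1$. It also shows that $\sigma(B)$ contains the disc $|b(\lambda)|<\alpha$ or its complex conjugate. This disc has centre $i(1+\alpha^2)/(1-\alpha^2)$ and radius $2\alpha/(1-\alpha^2)$. Since $\sigma(B)$ lies in the closure of the numerical range, both lower bounds follow.
\end{proof}

\begin{corollary}\label{cor}
{\rm(i)} Almost solvability of $\tA$ does not depend on the densely defined symmetric operator of which $\tA$ is a proper extension.

{\rm(ii)} For any $z_\pm\in\dC_\pm$, the equalities \eqref{crit} in the criterion may be replaced by $N(\tA;z_\pm,r)=N(\tA^*;\bar z_\pm,r)$. In particular, $\tA$ is almost solvable if $\dim\ker(\tA-z)=\dim\ker(\tA^*-\bar z)$ at one point of each half-plane.

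{\rm(iii)} If $\dom\tA$ with the graph norm is compactly embedded in $H$, then $\tA$ is almost solvable if and only if $\ind\tA=0$.
\end{corollary}
\begin{proof}
(i) Condition \eqref{crit} does not involve $A$.

(ii) By Lemma \ref{compl}(i), $\alpha_+<1$ if and only if $\dom\tA/\dom A$ has a maximal uniformly positive complement in $\dom A^*/\dom A$. This property is unchanged when $A$ is replaced by $(A-\Re z_+)/\Im z_+$. The other sign is treated in the same way.

(iii) The operators $\tA-z$ are semi-Fredholm, with index independent of $z$. The inequality defining $N(\tA;\pm i,r)$ implies $\|\tA f\|\le\frac{1+r}{1-r}\|f\|$, so these numbers are finite. Then $m_\pm(r)<\infty$, and \eqref{count} says that $\ind(\tA\mp i)=0$.
\end{proof}

\begin{remark}
A count of the type \eqref{count} occurs in the theorem of M.~Lauzon and S.~Treil \cite{LT} on common complements of two subspaces. Extending a polar factor to a unitary operator across a spectral subspace near zero is a familiar device in approximation by invertible operators \cite{Bou}, \cite{Ror}. The examples in \cite[Remark 2.10]{DM} are particular cases in which \eqref{count} fails.
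\end{remark}

\section{Jointly almost solvable extensions}\label{S3}

Write $\Theta\prec\Theta'$ if $(I-P_{\Theta'})P_\Theta$ is compact, where $P_\Theta$ is the orthogonal projection onto $\Theta$. Then $P_{\Theta'}|\Theta:\Theta\to\Theta'$ is semi-Fredholm, and we denote its index by $\ind(\Theta,\Theta')$. Both notions are unchanged if the subspaces are replaced by the graphs of the corresponding extensions.

Let $L$ be a closed complement of $\Theta'$, and let $\Pi$ be the projection onto $\Theta'$ along $L$. Since $\Pi=P_{\Theta'}+\Pi(I-P_{\Theta'})$, the quotient map satisfies
\begin{equation}\label{index}
\ind(\Theta\to\cK/L)=\ind(\Theta,\Theta')\qquad\text{whenever }\Theta\prec\Theta'.
\end{equation}

\begin{theorem}\label{joint}
Proper extensions $\tA_1,\dots,\tA_m$ with subspaces $\Theta_1,\dots,\Theta_m$ are jointly almost solvable if and only if $\alpha(\tA_j)<1$ for all $j$ and
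\[
\ind(\Theta,\Theta')=0\quad\text{for all }\Theta,\Theta'\in\{\Theta_j,\Theta_j\op:j\le m\}\text{ with }\Theta\prec\Theta'.
\]
In particular, they are jointly almost solvable as soon as every two of them are.
\end{theorem}

We need two lemmas. The first corrects a Lagrangian subspace by a small perturbation. The second, by a large perturbation, brings it into a position where the first applies.

\begin{lemma}\label{small}
Let $B\in[\cH]$ satisfy one of the following conditions:
\begin{itemize}
\item[\rm(i)] $B$ is Fredholm of index zero;
\item[\rm(ii)] the positive or the negative part of $B_I$ is compact;
\item[\rm(iii)] there are weakly null sequences $p_n$, $p_n'$ with $Bp_n\to0$, $B^*p_n'\to0$, $\liminf\|B^*p_n\|>0$ and $\liminf\|Bp_n'\|>0$.
\end{itemize}
Then $B-X$ is invertible for some $X=X^*$ of arbitrarily small norm.
\end{lemma}
\begin{proof}
(i) There are a finite-dimensional subspace $F$ and $Y\in[F]$, extended by zero, such that $B-Y$ is invertible. The polynomial $X\mapsto\det\bigl((B-X)(B-Y)^{-1}\bigr)$ on $[F]$ is nonzero. So it cannot vanish on all small Hermitian matrices.

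(ii) Let $P$ be a semidefinite operator with $B_I-P$ compact. By the spectral theorem, $R=B_R-X$ is invertible for some small $X=X^*$. If $\|h_n\|=1$ and $(R\pm iP)h_n\to0$, then $(Ph_n,h_n)\to0$. Hence $Ph_n\to0$ and $Rh_n\to0$, which is impossible. Thus $R+iP$ is invertible, and (i) applies to $B-X$.

(iii) Fix $a>0$. The vectors $h_n=B^*p_n\mp i\ell p_n$ tend weakly to zero, and for real $\ell$
\[
Bh_n=BB^*p_n+o(1),\quad (Bh_n,h_n)=(BB^*p_n,B^*p_n)\pm i\ell\|B^*p_n\|^2+o(1).
\]
Taking $\ell$ large, we see that both operators $\pm2B_I-aB^*B$ have a noncompact positive part. So for small $\delta\in(0,1/a)$ each of the inequalities
\begin{equation}\label{four}
\pm2\Im(Bh,h)\ge a(\|Bh\|^2+\delta^2\|h\|^2)
\end{equation}
holds on some infinite-dimensional subspace. The same is true for $B^*$.

Consider $\Theta=\{\{(B+i\delta)h,(B-i\delta)h\}:h\in\cH\}$ in $\cH\oplus\cH$. The subspace $\Theta\op$ is given by the same formula with $B^*$. Define $r$ by $(1-r^2)/(1+r^2)=a\delta$. Then \eqref{four} is equivalent to $\|(B\mp i\delta)h\|\le r\|(B\pm i\delta)h\|$. So all four numbers in $(E_\pm)$ are infinite. By Lemma \ref{compl}(ii) there is a unitary $U$ such that $\{x,y\}\mapsto y-Ux$ maps $\Theta$ bijectively onto $\cH$, and
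\[
\|x\|\le\tfrac12\bigl(1+\tfrac{1+r}{1-r}\bigr)\|y-Ux\|=(1-r)^{-1}\|y-Ux\|\quad\text{on }\Theta.
\]
Let $\eta=(1-r)/2$. Moving the spectrum of $U$ out of the arc $|\zeta-1|<\eta$, we obtain a unitary $U'$ with $\|U'-U\|\le\eta$ and $\|(I-U')^{-1}\|\le1/\eta$. The map $\{x,y\}\mapsto y-U'x$ is still bijective on $\Theta$, and
\[
y-U'x=(I-U')(B-X)h,\qquad X=i\delta(I-U')^{-1}(I+U')=X^*.
\]
Thus $B-X$ is invertible. Since $a\delta\le2(1-r)$, we have $\|X\|\le4\delta/(1-r)\le8/a$, and $a$ was arbitrary.
\end{proof}

\begin{lemma}\label{large}
Let $\cB\subset[\cH]$ be a finite set which contains $0$ and is closed under taking adjoints. Suppose that two weakly null sequences $\{p_n,q_n\}$ in $\cH\oplus\cH$ are given, each satisfying
\[
\Im(q_n,p_n)\to0,\qquad\liminf\|q_n-Bp_n\|>0\quad(B\in\cB).
\]
Then there is $X=X^*\in[\cH]$ such that $I-BX$ is invertible for all $B\in\cB$, and $Xq_n-p_n\to0$ along a subsequence of each of the two sequences.
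\end{lemma}
\begin{proof}
\emph{Step 1.} Consider one of the sequences. Along a subsequence, the Gram matrices of $p_n,q_n,Bp_n$ $(B\in\cB)$ converge to the Gram matrix of vectors $p,q,p_B$ spanning a space $F$ of finite dimension $d$. Express an orthonormal basis of $F$ through $p,q,p_B$. The same combinations of $p_n,q_n,Bp_n$ define maps $\iota_n:F\to\cH$ such that $\iota_n\to0$ weakly and
\[
\iota_n^*\iota_n\to I,\quad \iota_np-p_n\to0,\quad\iota_nq-q_n\to0,\quad\iota_np_B-Bp_n\to0.
\]
We may also assume that $\iota_n^*B\iota_n\to\widehat B\in[F]$ for $B\in\cB$. Then $\widehat{B^*}=\widehat B^*$ and $\widehat Bp=p_B\ne q$.

Equip $F\oplus F$ with the Hermitian form whose value at $\{h,h'\}$ is $\Im(h',h)$. The vector $\xi=\{p,q\}$ is neutral, and it lies neither in $\gr\widehat B$ nor in $(\gr\widehat B)\op=\gr\widehat B^*$. Hence $\gr\widehat B\cap\xi\op$ has dimension $d-1$ and injects into $\xi\op/\dC\xi$, a space of signature $(d-1,d-1)$.

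These finitely many images have a common Lagrangian complement. Indeed, in a fundamental decomposition, being complementary to $\gr Z$ is the nonvanishing of a nonzero polynomial in $Z$, and a nonzero polynomial does not vanish on the whole unitary group. The preimage of this complement is a Lagrangian subspace of $F\oplus F$ which contains $\xi$ and meets every $\gr\widehat B$ trivially. As $0\in\cB$, it has the form $\{\{Yh,h\}:h\in F\}$. Thus
\[
Y=Y^*,\qquad Yq=p,\qquad I-\widehat BY\text{ is invertible for }B\in\cB.
\]

\emph{Step 2.} Choose maps $j_1,j_2,\dots$ alternately from the two families $\iota_n$. Let $F_k$, $Y_k$, $\widehat B_k$ be the corresponding objects, which depend only on the parity of $k$, and put $\widehat I_k=I$. Since $\iota_n\to0$ weakly, for any $\varepsilon>0$ the indices can be taken to grow so fast that
\[
\sum_{k,l}\|j_k^*Bj_l-\delta_{kl}\widehat B_k\|<\varepsilon\qquad(B\in\cB\cup\{I\}).
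\]
Then $j=(j_1,j_2,\dots):\bigoplus F_k\to\cH$ is bounded and $j^*j-I$ is compact. Put $\mathbf Y=\bigoplus Y_k$ and $X=j\mathbf Yj^*$. For small $\varepsilon$ the operator $I-j^*Bj\mathbf Y$ is invertible, and hence so is $I-BX$. Finally, $Xj-j\mathbf Y=j\mathbf Y(j^*j-I)$ is compact. So $Xj_kq-j_kp\to0$ along each parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
A Lagrangian complement of $\Theta_j$ is also a complement of $\Theta_j\op$. So necessity follows from Theorem \ref{criterion} and \eqref{index}.

We prove sufficiency by induction, the case $m=1$ being Theorem \ref{criterion}. Put $\Theta=\Theta_m$ and $\cS=\{\Theta_j,\Theta_j\op:j<m\}$. Let $\mathcal O$ be the nonempty open set of common Lagrangian complements of $\cS$, and take $L\in\mathcal O$.

The Lagrangian complements of $\Theta$ form a nonempty open set. Those of $L$ are dense, by the spectral theorem for unitary operators. Let $L_0$ be a common one. By \cite[Corollary 2.5]{DM}, some triplet identifies $\cK$ with $\cH\oplus\cH$ so that
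\begin{equation}\label{coord}
L=\cH\oplus\{0\},\quad L_0=\{0\}\oplus\cH,\quad\Theta=\gr B,\quad\Theta\op=\gr B^*,
\end{equation}
with $B\in[\cH]$. For small $X=X^*$ we have $\gr X\in\mathcal O$, and $\gr X$ is complementary to $\Theta$ when $B-X$ is invertible. It therefore suffices to choose $L\in\mathcal O$ so that Lemma \ref{small} applies to $B$.

If $\Theta\prec\Theta'$ or $\Theta\op\prec\Theta'$ for some $\Theta'\in\cS$, then condition (i) of that lemma holds by \eqref{index}. Assume that this is not so, and that (ii) fails too. Fix a free ultrafilter $\omega$. On the space $\mathcal V$ of weakly null sequences in $\Theta$, the Hermitian form $\lim_\omega[\xi_n,\eta_n]$ takes both signs. For $\Theta'\in\cS\cup\{L_0,\Theta\op\}$, the sequences with $\lim_\omega\dist(\xi_n,\Theta')=0$ form a proper subspace of $\mathcal V$. For $\Theta'\in\cS$ this holds because $\Theta\not\prec\Theta'$. For the other two it holds because such sequences are neutral.

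Choose a positive $\xi^+\in\mathcal V$ outside these finitely many subspaces, and a negative $\xi^-\in\mathcal V$. The vector $\xi^++\lambda\xi^-$ is neutral for all $\lambda$ on a circle, and it lies in each of the subspaces for at most one $\lambda$. Passing to a subsequence, we obtain a weakly null sequence $\xi_n\in\Theta$ with $[\xi_n,\xi_n]\to0$ which stays at a positive distance from $L_0$, from $\Theta\op$ and from the members of $\cS$. In the same way we find $\xi_n'\in\Theta\op$, with the roles of $\Theta$ and $\Theta\op$ interchanged.

In the triplet $\{\cH,\Gamma_1,-\Gamma_0\}$, the subspace $L_0$ and the members of $\cS$ are the graphs of a set $\cB$ as in Lemma \ref{large}. That lemma gives $L'=\{\{Xh,h\}:h\in\cH\}\in\mathcal O$ such that, along subsequences, $\dist(\xi_n,L')\to0$ and $\dist(\xi_n',L')\to0$.

Now take coordinates \eqref{coord} for $L'$ in place of $L$. In them $\xi_n=\{p_n,Bp_n\}$ with $Bp_n\to0$. Since $\xi_n$ stays away from $\gr B^*$, we have $\liminf\|B^*p_n\|>0$. The sequence $\xi_n'$ gives $p_n'$ in the same way. So condition (iii) holds.
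\end{proof}

\begin{corollary}
Finitely many proper extensions with common nonreal regular points $z$ and $\bar z$ are jointly almost solvable.
\end{corollary}
\begin{proof}
Each is almost solvable by Corollary \ref{cor}(ii). The subspace $\pi\sN_z$ is a common complement of all $\Theta_j$ and $\Theta_j\op$, so \eqref{index} gives the index condition.
\end{proof}

\begin{remark}
One common regular point does not suffice, even for two almost solvable extensions. Let $\cH_\pm=\ell^2\oplus\ell^2$, let $u$ be the unilateral shift, and take $\Theta_1=\gr(\frac12u\oplus2I)$ and $\Theta_2=\gr(2u\oplus\frac12I)$. Both extensions have $\alpha=\frac12$ and the regular point $-i$, but $\Theta_1\subsetneq\Theta_2\op$.

For self-adjoint extensions Theorem \ref{joint} is due to P.~Piccione and D.~Tausk \cite{PT}, and the density argument used above comes from there. Their result and that of \cite{MN} also cover countable families, which we do not treat.
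\end{remark}

\section{Characteristic functions of proper extensions}\label{S4}

\subsection{The Liv\v sic function}
In this subsection the closed symmetric operator $A$ need not be densely defined. Let $P_\pm$ be the orthogonal projections of $H$ onto $\cH_\pm=\sN_{\pm i}$. Let $T$ be the partial isometry given by $T(A-i)g=(A+i)g$ and $T\cH_-=\{0\}$. Put
\[
s(z)=-\zeta P_-(I-\zeta T)^{-1}|\cH_+,\qquad\zeta=b(z),\quad z\in\dC_+.
\]
A Schur function is a holomorphic contraction-valued function on $\dC_+$. The following lemma is essentially classical \cite{Liv}; we prove it in the form needed.

\begin{lemma}\label{Liv}
Up to unitary identifications of $\cH_\pm$, the functions $s$ are exactly the Schur functions vanishing at $i$. The operator $A$ is densely defined if and only if
\begin{equation}\label{dense}
\sup_{h\ne0}\frac{|(h,h_0)|^2}{\|h\|^2-\|s(it)h\|^2}=o(t),\qquad t\to+\infty,
\end{equation}
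for all $h_0\in\cH_+$, or equivalently for a dense set of $h_0$. In this case $\pi\sN_z=\gr s(z)$.
\end{lemma}
\begin{proof}
The identity $((I-\zeta T)f,(A+i)g)=(1-\zeta)(f,(A-\bar z)g)$ shows that $\sN_z=(I-\zeta T)^{-1}\cH_+$. If $f=h+\zeta Tf$ with $h\in\cH_+$, the two summands are orthogonal. Hence
\begin{equation}\label{defect}
P_+f=h,\qquad(1-|\zeta|^2)\|f\|^2=\|h\|^2-\|s(z)h\|^2.
\end{equation}
So $s$ is a Schur function, and $\|s(z)\|\le|\zeta|$ by the Schwarz lemma.

Conversely, let $s$ be a Schur function with $s(i)=0$. By the realization theorem \cite{Br}, there is a unitary operator $\left(\begin{smallmatrix}T&G_+\\G_-^*&0\end{smallmatrix}\right):H\oplus\cH_+\to H\oplus\cH_-$, with $T$ completely nonunitary, such that $-s(z)=\zeta G_-^*(I-\zeta T)^{-1}G_+$. Then $T$ is a partial isometry, and $G_+$, $G_-$ are isometries onto $\ker T^*$, $\ker T$. As $\ker(I-T)=\{0\}$, the isometric part of $T$ is the Cayley transform of the required $A$.

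Let $Q$ be the orthogonal projection onto $(\dom A)^\perp$. We claim that $P_{\sN_{it}}\to Q$ strongly. For $g\in\dom A$ we have $P_{\sN_{it}}(A+it)g=0$, so $\|P_{\sN_{it}}g\|\le\|Ag\|/t$. For $\psi\perp\dom A$ write $\psi-P_{\sN_{it}}\psi=(A+it)g_t$. Then $\|Ag_t\|^2+t^2\|g_t\|^2\le\|\psi\|^2$. Since $\gr A$ is weakly closed, $Ag_t\to0$ weakly. Hence $\|\psi-P_{\sN_{it}}\psi\|^2=(Ag_t,\psi)\to0$, as claimed.

By \eqref{defect}, the supremum in \eqref{dense} equals $\frac{(t+1)^2}{4t}\|P_{\sN_{it}}h_0\|^2$. So \eqref{dense} means that $Qh_0=0$. If $Q\cH_+=\{0\}$, then every $\psi\perp\dom A$ has the form $(A+i)g$, and $\|g\|^2=\Im(\psi,g)=0$. Thus $Q=0$.

Finally, for densely defined $A$ and $f\in\sN_z$, applying $P_\pm(A^*\pm i)$ gives $\pm2if_\pm=(z\pm i)P_\pm f$. Hence $\pi\sN_z=\gr s(z)$.
\end{proof}

\subsection{The characteristic function and the Weyl function}
From now on $A$ is again densely defined. Let $\cE$, $\cE'$ carry signature operators $J$, $J'$ and the forms $[\cdot,\cdot]=(J\cdot,\cdot)$, $(J'\cdot,\cdot)$. The symbol $X^+$ denotes the adjoint with respect to these forms and the Hilbert products of $\cH_\pm$. An operator $U$ is $J$-unitary if $U^+=U^{-1}$.

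\begin{definition}[\cite{Str}]
A boundary operator for $\tA$ is a linear map $\Gamma:\dom\tA\to\cE$ with dense range such that $(\tA f,g)-(f,\tA g)=2i[\Gamma f,\Gamma g]$. Let $i\in\rho(\tA^*)$. A function $W$ with values in $[\cE,\cE']$, defined near $i$, is a characteristic function of $\tA$ if
\[
W(z)\Gamma f=\Gamma'(\tA^*-z)^{-1}(\tA-z)f,\qquad f\in\dom\tA,
\]
for some boundary operators $\Gamma$ for $\tA$ and $\Gamma'$ for $-\tA^*$.
\end{definition}

Since $A^*-z$ is surjective, a point $z\in\dC_+$ belongs to $\rho(\tA^*)$ if and only if $\Theta\op$ is complementary to $\gr s(z)$. For $z=i$ this gives
\[
\Theta=\gr C,\qquad\Theta\op=\{\{C^*y,y\}:y\in\cH_-\},\qquad C\in[\cH_+,\cH_-].
\]
For other $z$ it means that $I-s(z)C^*$ is invertible.

Boundary operators vanish on $\dom A$, and they are bounded in the graph norm by the closed graph theorem. So $\Gamma f=\Delta f_+$ and $\Gamma'g=\Delta'g_-$, where $\Delta$, $\Delta'$ are any bounded operators with dense ranges such that
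\begin{equation}\label{Delta}
\Delta^+\Delta=I-C^*C,\qquad\Delta'^+\Delta'=I-CC^*.
\end{equation}

\begin{proposition}\label{formula}
The pair $\Gamma,\Gamma'$ has a characteristic function if and only if $W_0\Delta=\Delta'C$ for some $W_0\in[\cE,\cE']$. Such pairs always exist. For them
\begin{equation}\label{Ws}
W(z)=W_0-\Delta's(z)(I-C^*s(z))^{-1}\Delta^+,
\end{equation}
and the operator
\begin{equation}\label{Julia}
\cU=\begin{pmatrix}W_0&-\Delta'\\ \Delta^+&C^*\end{pmatrix}:\cE\oplus\cH_-\to\cE'\oplus\cH_+
\end{equation}
is $J$-unitary. If a normalized triplet \eqref{triplet} identifies $\cH_\pm$ with $\cH$, then
\[
W(z)=W_0-\Delta'(M(z)-i)\bigl((I-C^*)M(z)+i(I+C^*)\bigr)^{-1}\Delta^+ .
\]
\end{proposition}
\begin{proof}
Let $g=(\tA^*-z)^{-1}(\tA-z)f$, $x=f_+$ and $y=g_-$. Since $f-g\in\sN_z$, we have $Cx-y=s(z)(x-C^*y)$, that is,
\[
y=Cx-s(z)(I-C^*s(z))^{-1}(I-C^*C)x.
\]
Applying $\Delta'$ gives the first assertion and \eqref{Ws}. For existence, take $\Delta=|I-C^*C|^{1/2}$ and $\Delta'=|I-CC^*|^{1/2}$, with values in the closures of their ranges. Let $J$, $J'$ be the signs of $I-C^*C$, $I-CC^*$, and let $W_0=C|\cE$.

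Next, $\Delta^+W_0^+\Delta'=C^*(I-CC^*)=\Delta^+\Delta C^*$, and $\Delta^+$ is injective. So $W_0^+\Delta'=\Delta C^*$. Hence $W_0^+W_0\Delta=\Delta C^*C$ and $W_0W_0^+\Delta'=\Delta'CC^*$. By \eqref{Delta} and the density of the ranges,
\begin{equation}\label{dual}
I-W_0^+W_0=\Delta\Delta^+,\qquad I-W_0W_0^+=\Delta'\Delta'^+.
\end{equation}
Together these identities say that $\cU^+=\cU^{-1}$. The last formula follows from $s=(M-i)(M+i)^{-1}$.
\end{proof}

\subsection{The inverse problem}
Let $e_\pm$ denote the components of $e$ in $\cE^\pm=\ker(J\mp I)$, and use the same notation in $\cE'$. Put $\cF=\cE^+\oplus\cE'^-$ and $\cF'=\cE'^+\oplus\cE^-$. The Potapov--Ginzburg rearrangement
\[
\tau\{e,e'\}=\{u,v\},\qquad u=e_+\oplus e_-'\in\cF,\quad v=e_+'\oplus e_-\in\cF',
\]
satisfies $[e,e]-[e',e']=\|u\|^2-\|v\|^2$.

\begin{theorem}\label{inverse}
A function $W$ with values in $[\cE,\cE']$, holomorphic near $i$, is a characteristic function of a proper extension of some densely defined symmetric operator if and only if:
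\begin{itemize}
\item[\rm(S1)] $\tau\gr W(z)=\gr S(z)$ near $i$, where $S$ is a Schur function with values in $[\cF,\cF']$;
\item[\rm(S2)] $S(i)$ is a pure contraction;
\item[\rm(S3)] for each $u_0\in\cF$,
\[
\sup_{u\ne0}\frac{|(u,u_0)-(S(it)u,S(i)u_0)|^2}{\|u\|^2-\|S(it)u\|^2}=o(t),\qquad t\to+\infty.
\]
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Necessity.} We may replace $A$ by $\tA|(\dom\tA\cap\dom\tA^*)$. Then $\ker(I-C^*C)=\{0\}$, so the injective operator $\Delta^+$ has dense range.

The set of quadruples with $\cU\{e,h_-\}=\{e',h_+\}$ is Lagrangian for the form $[e,e]+\|h_-\|^2-[e',e']-\|h_+\|^2$. So $\tau$ turns it into the graph of a unitary operator
\[
\Sigma=(\Sigma_{kl}):\cF\oplus\cH_-\to\cF'\oplus\cH_+.
\]
Setting $h_-=0$ shows that $\Sigma_{21}$ is injective and has the same range as $\Delta^+$. Now impose $h_-=s(z)h_+$ and discard $h_\pm$. From $\cU$ we get $\gr W(z)$, by \eqref{Ws}. From $\Sigma$ we get the graph of
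\begin{equation}\label{S}
S(z)=\Sigma_{11}+\Sigma_{12}s(z)G(z),\qquad G(z)=(I-\Sigma_{22}s(z))^{-1}\Sigma_{21},
\end{equation}
which is defined on all of $\dC_+$. Since $\Sigma$ is unitary,
\begin{equation}\label{kernel}
I-S(w)^*S(z)=G(w)^*(I-s(w)^*s(z))G(z).
\end{equation}
This gives (S1) and (S2). As $G(it)$ is injective with dense range, the supremum in (S3) equals that in \eqref{dense} for $h_0=\Sigma_{21}u_0$. So (S3) holds too.

\emph{Sufficiency.} Put $S_0=S(i)$, $D=(I-S_0^*S_0)^{1/2}$ and $D_*=(I-S_0S_0^*)^{1/2}$. By (S2), $D$ and $D_*$ have dense ranges. The first step of the operator Schur algorithm, due to T.~Constantinescu (see \cite[Theorem 1.1]{Arl}), gives a Schur function $s$ with values in $[\cF,\cF']$ such that $s(i)=0$ and
\[
S=S_0+D_*s(I+S_0^*s)^{-1}D.
\]
This is \eqref{S} for $\cH_+=\cF$, $\cH_-=\cF'$ and the unitary operator $\Sigma=\left(\begin{smallmatrix}S_0&D_*\\D&-S_0^*\end{smallmatrix}\right)$. By \eqref{kernel} and (S3), condition \eqref{dense} holds for $h_0\in\ran D$. So by Lemma \ref{Liv}, $s$ belongs to a densely defined operator $A$.

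Rearrange $\gr\Sigma$ by $\tau^{-1}$ into a Lagrangian subspace of quadruples $e,h_-,e',h_+$. Every $h_-$ occurs in it. By (S1), the quadruples with $h_-=0$ are parametrized by an arbitrary $e\in\cE$, with $e'=W(i)e$ and $h_+=Du$. Hence this subspace is the graph of a bounded operator $\cU:\{e,h_-\}\mapsto\{e',h_+\}$, and $\cU$ is $J$-unitary. Name its entries as in \eqref{Julia}. Then \eqref{Delta} holds and $W_0\Delta=\Delta'C$.

A nonzero vector in $\ker\Delta^+$ or $\ker\Delta'^+$ would give a nonzero quadruple with $h_+=h_-=0$. This is impossible, since $\ker D=\{0\}$. So $\Delta$ and $\Delta'$ have dense ranges and define boundary operators for the extension with $\Theta=\gr C$. By the first part of the proof, its characteristic function has the graph $\tau^{-1}\gr S(z)$. It therefore equals $W$.
\end{proof}

\begin{remark}
Conditions (S1) and (S2) correspond, under the Cayley transform, to the known description of characteristic functions of bounded noncontractions \cite{Ball}, \cite{McE}. See \cite{Ryz} for the Potapov--Ginzburg transform of the Shtraus function. Condition (S3) is the Liv\v sic density condition, written so that no rigging is needed.
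\end{remark}

\section{Characteristic functions of almost solvable extensions}\label{S5}

\subsection{The main theorem}
For a bounded operator $X$, let $\mu(X)$ be the least $t\in[0,1)$ for which $X-t$ is not Fredholm, and let $\mu(X)=1$ if there is none. With $W_0=W(i)$, put
\[
\alpha(W)=\begin{cases}0,&\text{if }\dim\ker W_0=\dim\ker W_0^+,\\[2pt]
\max\{\mu(W_0^+W_0),\mu(W_0W_0^+)\}^{1/2},&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{alpha}
If $W$ is a characteristic function of a proper extension $\tA$, then $\alpha(W)=\alpha(\tA)$.
\end{proposition}
\begin{proof}
For $\Theta=\gr C$, condition $(E_-)$ holds at $r=0$, while $(E_+)$ reads
\begin{equation}\label{EC}
\dim\ran E_{C^*C}[0,r^2]=\dim\ran E_{CC^*}[0,r^2].
\end{equation}
If $\dim\ker C=\dim\ker C^*$, then $\alpha(\tA)=0$. Otherwise, by \eqref{count}, equality \eqref{EC} holds only when both sides are infinite. In that case $\alpha(\tA)^2=\max\{\mu(C^*C),\mu(CC^*)\}$.

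For $t\ne1$ the operators $1-t-\Delta^+\Delta$ and $1-t-\Delta\Delta^+$ are Fredholm simultaneously. So $\mu(C^*C)=\mu(W_0^+W_0)$ by \eqref{Delta} and \eqref{dual}. These identities, together with $W_0\Delta=\Delta'C$ and $C\Delta^+=\Delta'^+W_0$, also show that $\Delta$ and $\Delta^+$ are mutually inverse maps between $\ker C$ and $\ker W_0$. The same arguments apply to $C^*$, $W_0^+$ and $\Delta'$.
\end{proof}

Below, $W\in\Lambda_J^0$ means that $W$ has a representation \eqref{W} near $i$, with $i\in\rho(A_B^*)$ and with $K$, $K^*$ injective.

\begin{theorem}\label{main}
Let $W$ be holomorphic near $i$, with values in $[\cE,\cE']$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $W$ is a characteristic function of an almost solvable extension of a densely defined symmetric operator;
\item[\rm(ii)] $W$ satisfies {\rm(S1)--(S3)} and $\alpha(W)<1$;
\item[\rm(iii)] $UW\in\Lambda_J^0$ for some $J$-unitary $U\in[\cE',\cE]$.
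\end{itemize}
In this case every proper extension with the characteristic function $W$ is almost solvable, and
\begin{equation}\label{best}
\inf\{\varkappa(UW):U\text{ as in {\rm(iii)}}\}=\frac{2\alpha(W)}{1-\alpha(W)^2}.
\end{equation}
\end{theorem}
\begin{proof}
Theorems \ref{criterion} and \ref{inverse} and Proposition \ref{alpha} give (i)$\Leftrightarrow$(ii), as well as the assertion about every extension.

(i)$\Rightarrow$(iii). By Corollary \ref{cor}(i) we may assume that $\dom A=\dom\tA\cap\dom\tA^*$. Take any normalized triplet in which $\tA=A_B$. Then $\ker B_I=\{0\}$. The map $\Gamma_0$ identifies both $\dom\tA/\dom A$ and $\dom\tA^*/\dom A$ with $\cH$. So the given boundary operators have the form
\[
\Gamma=K^*\Gamma_0,\qquad\Gamma'=K'^*\Gamma_0,\qquad KJK^*=K'J'K'^*=B_I,
\]
where $K^*$, $K'^*$ are bounded and injective and have dense ranges.

If $g=(\tA^*-z)^{-1}(\tA-z)f$, then $f-g\in\sN_z$. Hence $(B^*-M(z))\Gamma_0g=(B-M(z))\Gamma_0f$, and
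\[
W(z)K^*=K'^*+2iK'^*(B^*-M(z))^{-1}KJK^*.
\]
So the bounded operator $U_0=W(i)-2iK'^*(B^*-i)^{-1}KJ$ satisfies $U_0K^*=K'^*$. It preserves the form on a dense set, so $U_0^+U_0=I$ and its range is closed. The range is also dense, so $U_0$ is $J$-unitary. Substituting $K'^*=U_0K^*$ shows that $U_0^{-1}W$ is the function \eqref{W}.

(iii)$\Rightarrow$(i). By the same computation, \eqref{W} is the characteristic function of $A_B$ when both boundary operators equal $K^*\Gamma_0$. Replacing the second by $U^{-1}K^*\Gamma_0$ gives $W$.

It remains to prove \eqref{best}. Let $UW$ be given by \eqref{W}, where we may assume that the triplet is normalized. The resolvent identity shows that the corresponding function \eqref{V} is $K^*(B_R-M(z))^{-1}K$ (see \cite[Section 6.2]{DM}). Hence
\[
(V(i)e,e)=(B_Rh,h)+i\|h\|^2,\qquad h=(I+B_R^2)^{-1/2}Ke.
\]
These vectors $h$ are dense in $\cH$, so $\varkappa(UW)=\|B_R\|$. Also $\alpha(A_B)=\alpha(W)$ by Proposition \ref{alpha}. Thus Theorem \ref{criterion} gives the lower bound in \eqref{best}. It gives the upper bound too, because the normalized triplet in the proof of (i)$\Rightarrow$(iii) was arbitrary.
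\end{proof}

\subsection{The rigging condition}
We now decide when condition (d) is only a matter of normalization.

\begin{theorem}\label{condd}
Let $\cE'=\cE$ and $J'=J$. Consider the functions $W$ which satisfy {\rm(S1)--(S3)} and $-1\in\rho(W(i))$. For each of them the function \eqref{V} satisfies {\rm(a), (b), (c)}. Each of them can be brought into $\Lambda_J^0$ by a constant $J$-unitary factor if and only if $\min(\dim\cE^+,\dim\cE^-)<\infty$.
\end{theorem}
\begin{proof}
Here $\cF=\cF'=\cE$, $u+v=e+e'$ and $u-v=J(e-e')$. So $I+S(i)$ is invertible, and $JVJ=i(I-S)(I+S)^{-1}$ near $i$. We have $2\Re(I+S(i))\ge(I+S(i))^*(I+S(i))$. By Harnack's inequality, $\Re(I+S(z))$ is then uniformly positive for every $z\in\dC_+$. This gives (a).

For $e\ne0$ put $\varphi(z)=(V(z)e,e)$ and $u_z=(I+S(z))^{-1}Je$. Then
\begin{equation}\label{phi}
\varphi(z)-\overline{\varphi(w)}=2i\bigl((u_z,u_w)-(S(z)u_z,S(w)u_w)\bigr).
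\end{equation}
So (S2) and (S3) give $\Im\varphi(i)>0$ and $(\Im\varphi(it)+\Im\varphi(i))^2=o(t\Im\varphi(it))$. Hence $\Im\varphi(it)=o(t)$ and $t\Im\varphi(it)\to\infty$, which yields (b) and (c).

By Theorem \ref{main}, it remains to decide whether $\alpha(W)<1$ for all such $W$.

Let $\dim\cE^+<\infty$. By \eqref{Delta} and the density of the ranges, both $E_{C^*C}[0,1)$ and $E_{CC^*}[0,1)$ have rank $\dim\cE^+$. So \eqref{EC} holds for $r$ close to $1$.

Let $\dim\cE^-<\infty$, and suppose that $\alpha(W)=1$. Say $\mu(W_0^+W_0)=1$; the other case is symmetric. By \eqref{dual}, $I-W_0^*W_0$ differs from $\Delta\Delta^*\ge0$ by an operator of finite rank. So the essential spectrum of $W_0^*W_0$ is contained in $\{1\}$. Then $W_0+t$ is semi-Fredholm for $0\le t<1$, and it is invertible for $t=1$. Hence $\ind W_0=0$ and $\alpha(W)=0$, a contradiction.

Finally, let $\cE^\pm=\ell^2$, and let $X$ be the unilateral shift with weights $n/(n+1)$, $n\ge1$. For the constant function $W_1=X\oplus2I$ we have $S=X\oplus\frac12I$. It satisfies (S1)--(S3), since the supremum in (S3) is at most $\|u_0\|^2$. The kernels of $W_1$ and $W_1^+$ have dimensions $0$ and $1$, and the essential spectrum of $W_1^+W_1$ is $\{1,4\}$. So $\alpha(W_1)=1$.

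The operator $U=\frac14\left(\begin{smallmatrix}5&3\\3&5\end{smallmatrix}\right)$ is $J$-unitary. So $W=U^{-1}W_1$ is a characteristic function of the same extension, and $\alpha(W)=1$. The Schur complement of the lower right entry of $U+W_1$ is $X+\frac{14}{13}I$, which is invertible. Hence $-1\in\rho(W(i))$.
\end{proof}

\begin{remark}
Condition (S3) cannot be weakened to (b) and (c) tested on vectors of $\cE$ alone. Let $\cE=\dC\oplus\ell^2$, $J=I$ and $V(z)=K(-z^{-1}\oplus iI)K$, where $K\ge0$ is bounded and injective and $1\oplus0\notin\ran K$. Then (a)--(d) hold. But letting $Ke\to1\oplus0$ in the polarized form of \eqref{phi} shows that (S3) fails. Thus (c) in \cite[Theorem 6.8]{DM} has to be imposed on the completion of $\cE$ in the rigging. That theorem is not used in our proofs.
\end{remark}

\section{Differential operators}\label{S6}

\subsection{Sturm--Liouville operator on the half-line}
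Let $A$ be the minimal operator $-d^2/dx^2$ in $L^2(\mathbb R_+,\cH)$, where $\cH$ is the Hardy space of the disc. The triplet $\Gamma_0y=y(0)$, $\Gamma_1y=y'(0)$ has $M(i)=\gamma I$ with $\gamma=e^{3\pi i/4}$. Let $C$ be the Toeplitz operator with a continuous nonvanishing symbol $\psi$. Define $\tA$ by
\[
y'(0)-\gamma y(0)=C\bigl(y'(0)-\bar\gamma y(0)\bigr).
\]
After normalization of the triplet we have $\Theta=\gr C$. The essential spectra of $C^*C$ and $CC^*$ equal the range of $|\psi|^2$, and $-\ind C$ is the winding number of $\psi$. By \eqref{EC}, $\alpha(\tA)=0$ if the winding number is zero, and $\alpha(\tA)=\min\{1,\min|\psi|\}$ otherwise.

So all values of $\alpha$ occur. The extension fails to be almost solvable exactly when $|\psi|\ge1$ everywhere and the winding number is nonzero.

\subsection{Laplace operator with an oblique derivative}
Let $A$ be the minimal Laplacian in the unit disc. Let $\ell$ be a smooth nonvanishing real vector field on the circle, with winding number $p$. Let $\tA$ be the realization on $\{u\in W^{2,2}:\partial_\ell u=0\text{ on the circle}\}$. This problem is elliptic, so $\tA$ is closed and its domain is compactly embedded in $L^2$. Its index is $2(1-p)$, by the formula of I.N.~Vekua (see \cite{BB}). By Corollary \ref{cor}(iii), $\tA$ is almost solvable if and only if $p=1$, that is, if and only if $\ell$ is homotopic to the normal field.

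\begin{thebibliography}{99}
\bibitem{Arl} Yu.~Arlinski\u\i, Iterates of the Schur class operator-valued function and their conservative realizations, arXiv:0801.4267.
\bibitem{Ball} J.A.~Ball, Models for noncontractions, J. Math. Anal. Appl. 52 (1975), 235--254.
\bibitem{BB} B.~Booss, D.D.~Bleecker, Topology and Analysis, Springer, 1985.
\bibitem{Bou} R.~Bouldin, The essential minimum modulus, Indiana Univ. Math. J. 30 (1981), 513--517.
\bibitem{Br} M.S.~Brodski\u\i, Unitary operator colligations and their characteristic functions, Russian Math. Surveys 33:4 (1978), 159--191.
\bibitem{DM} V.~Derkach, M.~Malamud, Weyl function of a Hermitian operator and its connection with characteristic function, arXiv:1503.08956.
\bibitem{DM92} V.A.~Derkach, M.M.~Malamud, Characteristic functions of almost solvable extensions of Hermitian operators, Ukrainian Math. J. 44 (1992), 379--401.
\bibitem{Hal} P.R.~Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969), 381--389.
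\bibitem{LT} M.~Lauzon, S.~Treil, Common complements of two subspaces of a Hilbert space, J. Funct. Anal. 212 (2004), 500--512.
\bibitem{Liv} M.S.~Liv\v sic, On a class of linear operators in Hilbert space, Mat. Sb. 19(61) (1946), 239--260.
\bibitem{MN} M.~Malamud, H.~Neidhardt, Perturbation determinants and trace formulas for singular perturbations, arXiv:1212.6887.
\bibitem{McE} B.W.~McEnnis, Purely contractive analytic functions and characteristic functions of non-contractions, Acta Sci. Math. (Szeged) 41 (1979).
\bibitem{PT} P.~Piccione, D.V.~Tausk, Complementary Lagrangians in infinite dimensional symplectic Hilbert spaces, arXiv:math/0410031.
\bibitem{Ror} M.~R\o rdam, Advances in the theory of unitary rank and regular approximation, Ann. of Math. 128 (1988), 153--172.
\bibitem{Ryz} V.~Ryzhov, Functional model of a closed non-selfadjoint operator, Integral Equations Operator Theory 60 (2008), 539--571.
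\bibitem{Str} A.V.~Shtraus, Characteristic functions of linear operators, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960), 43--74.
\end{thebibliography}
\end{document}
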